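# A short proof that mim-width is paraNP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergougnoux, Bonnet and Duron proved that it is NP-hard to distinguish graphs of linear mim-width at most 1211 from graphs of sim-width at least 1216. We give a short, direct reduction from Not-All-Equal 3-SAT with the larger gap $2t+1$ versus $3t$, for example 1211 versus 1815. The lower bound examines only one edge of the decomposition tree. As a supplement, the same two lemmas give the gap $2$ versus $k$ for every constant $k$. Hence mim-width and its variants have no XP $f(\mathrm{OPT})$-approximation, for any function $f$, unless P = NP.

## 1. Introduction

We consider six parameters: mim-width, one-sided mim-width, sim-width, and their linear versions. Linear mim-width is the largest of the six and sim-width is the smallest. A hardness gap between these two therefore applies to all six.

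### Previous results

Sæther and Vatshelle [7] showed that computing mim-width is W[1]-hard. Bergougnoux, Bonnet and Duron [1] proved that all six parameters are paraNP-complete. Their main theorem maps an instance of 4-occurrence Not-All-Equal 3-SAT, in polynomial time, to a graph that has linear mim-width at most 1211 if the instance is satisfiable, and sim-width at least 1216 otherwise. Their proof is a chain of three reductions.

The simplest previous proof of paraNP-completeness that we know is by Dupré la Tour, Lafond and Ndiaye [4]. They proved hardness at width 1 for sim-width and one-sided mim-width, at width 2 for mim-width, and likewise for the linear versions. They reduce from Unrooted Quartet Consistency, relying on Opatrný's reduction to Betweenness [6] and on a caterpillar property of Steel's reduction from Betweenness [8]. They use one graph for the width-1 results and two further graphs for mim-width and linear mim-width. Their theorems do not give a gap between linear mim-width and sim-width.

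Bonnet [2] recently ruled out polynomial-time constant-factor approximation of mim-width, sim-width, treewidth and other parameters, unless P = NP. As the case of treewidth shows, such a statement does not imply hardness at a fixed width.

### What is new

An instance of *positive NAE-3SAT* is a list of clauses, each consisting of three distinct variables. It is *satisfiable* if some truth assignment gives every clause both a true and a false variable. The problem is NP-complete, even if every variable occurs exactly four times [3]. This is also the starting point of [1], and it is the only external fact used in our proof of their theorem.

**Theorem 1.** *Fix an integer $t\ge 1$. Given a positive NAE-3SAT instance $\varphi$ with $n$ variables and $m$ clauses, one can build in polynomial time a graph $G$ with $O_t(n+m)$ vertices such that*

- *if $\varphi$ is satisfiable, then $G$ has linear mim-width at most $2t+1$;*
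- *if $\varphi$ is unsatisfiable, then $G$ has sim-width at least $3t$.*

For $t=605$ the bounds are **1211 and 1815**, so Theorem 1 contains the main theorem of [1]. (Instances with negated literals can first be reduced to positive ones, by NP-completeness.) As in [1], the number of vertices is linear, so the $2^{o(|V(G)|)}$ lower bound derived there from the Exponential-Time Hypothesis carries over. The hidden constant is large, namely $2^{O(t\log t)}$, but $t=2$ already gives paraNP-hardness.

Sections 3 and 4 contain the entire proof. The earlier proofs extract a solution from the shape of the whole decomposition tree. We read a truth assignment off a single balanced cut, by majority vote. This removes the order-forcing gadgets and tree transformations of [1]. It also removes the passage through Betweenness and quartets in [4], and the separate constructions for mim-width.

Section 5 is not needed for Theorem 1. It gives up linear size to obtain an arbitrarily large gap.

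**Theorem 2.** *For every fixed $k\geq 3$, it is NP-hard to distinguish graphs of linear mim-width at most $2$ from graphs of sim-width at least $k$.*

Assuming P ≠ NP, this gives a negative answer to the question in [1] of whether mim-width or its variants have an XP $f(\mathrm{OPT})$-approximation. To our knowledge this question was still open.

### Ideas taken from earlier work

The graph in Section 3 is the first graph of [4], with their quartets (two disjoint pairs) replaced by arbitrary matchings. Placing true variables on the left and false variables on the right is used in [1], as is a form of interleaving. The recursive graph in Section 5 is due to Kasperski and Zieliński [5]. We prove every property of these constructions that we use.

## 2. Definitions

A *cut* of a graph $G$ is a bipartition $(A,B)$ of $V(G)$. An edge *crosses* the cut if it has one end on each side. Crossing edges $a_1b_1,\dots,a_rb_r$, with $a_i\in A$ and $b_i\in B$, form a *semi-induced matching* if $a_ib_j\notin E(G)$ for all $i\ne j$.

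The *mim-value* of the cut is the largest size of a semi-induced matching. The *sim-value* is the largest size of one in which both $\{a_1,\dots,a_r\}$ and $\{b_1,\dots,b_r\}$ are independent, that is, of an induced matching of crossing edges. The *one-sided value* is the smaller of the two numbers obtained by requiring independence only in $A$, or only in $B$. It lies between the other two values.

A *layout* of $G$ is a tree of maximum degree at most 3 whose leaves are the vertices of $G$. Deleting an edge of the tree defines a cut of $G$. For each of the three values, the corresponding *width* is the minimum, over all layouts, of the largest value of such a cut.

The *linear* widths allow only caterpillar layouts. Equivalently, one orders $V(G)$ and considers the cuts $(A,B)$ in which $A$ is a prefix.

## 3. From matchings to graphs

Let $P$ be a finite set of *points*. Let $\mathcal M$ be a family of matchings on $P$, called *tests*. Thus each test is a set of pairwise disjoint pairs of points. Define the graph $G(P,\mathcal M)$ as follows.

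1. Start with $P$ as an independent set.
2. For every test $M$ and every pair $pq\in M$, add a path $p-p_M-q_M-q$ with two new inner vertices. We call $p_M$ a *clone* of $p$, and say that it *belongs to* $M$.
3. Join every two clones that belong to different tests.

The paths of any one test are vertex-disjoint, and no edge joins two of them.

**Lemma 3 (lower bound).** *Let $Z\subseteq P$ have size $3h$, where $h\ge1$. Suppose that every bipartition of $P$ with at least $h$ points of $Z$ on each side splits at least $k$ pairs of some test. Then $G(P,\mathcal M)$ has sim-width at least $k$.*

*Proof.* Every layout has an edge with at least $h$ points of $Z$ on each side. Otherwise, direct each tree edge towards the side containing more than $2h$ points of $Z$, and take a sink. The sink is not a leaf, since $2h>1$. Its at most three branches therefore contain all of $Z$. But each contains fewer than $h$ points of $Z$, a contradiction.

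By hypothesis, the cut of this edge splits $k$ pairs of one test. Each of the $k$ corresponding paths has a crossing edge. Taking one from each path gives an induced matching. ∎

In a linear order of $P$, a pair $pq$ with $p<q$ *covers* the points $c$ with $p\le c\le q$. The *load* of the order is the largest number of pairs of a single test that cover a common point.

**Lemma 4 (upper bound).** *If $P$ has an order of load at most $w$, where $w\ge2$, then $G(P,\mathcal M)$ has linear mim-width at most $w$.*

*Proof.* Insert the clones of each point immediately after that point. Let $A$ be a nonempty prefix, let $B$ be its complement, and let $c$ be the last point of $P$ in $A$. Points before $c$ lie in $A$ with all their clones, and points after $c$ lie in $B$ with all their clones. Hence:

- (i) no point other than $c$ is incident with a crossing edge;
- (ii) if the path of a pair has a crossing edge, then the pair covers $c$.

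Let $a_1b_1,\dots,a_rb_r$ be a semi-induced matching across $(A,B)$. We show that $r\le w$, and may assume $r\ge3$. By (i), we can number the edges so that all their ends, except possibly $a_1$, are clones.

Nonadjacent clones belong to the same test. Let $M$ be the test of $b_1$. Each $a_i$ with $i\ge 2$ is nonadjacent to $b_1$, so it belongs to $M$. Each $b_j$ is nonadjacent to $a_2$ or $a_3$, so it belongs to $M$. If $a_1$ is a clone, it also belongs to $M$, being nonadjacent to $b_2$. Thus all $r$ edges lie on paths of $M$.

They lie on different paths, because two disjoint edges of a path $p-p_M-q_M-q$ contain both $p$ and $q$, contrary to (i). By (ii), $r$ pairs of $M$ cover $c$. So $r\le w$. ∎

## 4. Proof of Theorem 1

**Construction.** The set $P$ is the disjoint union of a set $V_x$ of $2t-1$ points for each variable $x$, and a linearly ordered set $Z$ of $9t$ points, called *anchors*.

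For each clause $(x_0,x_1,x_2)$, take as tests all matchings
$$
\{v_1z_1,\ v_2z_2,\ \dots,\ v_{3t}z_{3t}\}
$$
in which $z_1<z_2<\dots<z_{3t}$ are anchors and $v_i\in V_{x_{i\bmod 3}}$ for every $i$. In words, a test matches $3t$ anchors to points of the clause's three variables in rotation.

Let $G=G(P,\mathcal M)$. The number of tests per clause depends only on $t$. So $G$ has $O_t(n+m)$ vertices and can be built in polynomial time.

**Suppose $\varphi$ is unsatisfiable.** Consider a bipartition of $P$ with at least $3t$ anchors on each side. Assign each variable $x$ to the side containing at least $t$ of the $2t-1$ points of $V_x$. Since $\varphi$ is unsatisfiable, some clause has all three variables assigned to the same side.

Choose $t$ points of each of these variables on that side, and $3t$ anchors on the other side. Matching them in rotation gives a test whose $3t$ pairs are all split. By Lemma 3 with $h=k=3t$, the sim-width of $G$ is at least $3t$.

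**Suppose $\varphi$ is satisfiable.** Fix a satisfying assignment. Order $P$ by listing the points of the true variables, then the anchors in their given order, then the points of the false variables.

Divide a test into $t$ triples of pairs, where the $j$th triple has anchors $z_{3j-2},z_{3j-1},z_{3j}$. Each triple uses all three variables of the clause. So one of its pairs extends to the left from its anchor, and another extends to the right from its anchor. A point covered by all three pairs must therefore lie in the interval $[z_{3j-2},z_{3j}]$.

These $t$ intervals are disjoint. Hence every point is covered by at most $3+2(t-1)=2t+1$ pairs of the test. By Lemma 4, the linear mim-width of $G$ is at most $2t+1$. ∎

This completes the proof of the main theorem of [1]. For fixed $w$, deciding whether any one of the six widths is at most $w$ is in NP: guess a layout, and examine all sets of $w+1$ crossing edges in each of its cuts. So all six problems are paraNP-complete.

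## 5. Supplement: an arbitrarily large gap

To prove Theorem 2 we reduce from ordinary 3-SAT. Let $\psi$ be a 3-CNF formula with $m\geq1$ clauses.

Following [5], we define graphs $D_0,D_1,\dots$ with two terminals $s,s'$. Each edge is labelled by a set of literals. The graph $D_0$ is the single edge $ss'$, with empty label.

To obtain $D_{d+1}$, replace each edge $uv$ of $D_d$ by $m$ internally disjoint $u$–$v$ paths with three edges each, one path per clause. If $uv$ had label $L$, the edges on the path of the clause $\ell_1\vee\ell_2\vee\ell_3$ get the labels $L\cup\{\ell_1\}$, $L\cup\{\ell_2\}$ and $L\cup\{\ell_3\}$. Thus $D_d$ has $(3m)^d$ edges.

Two distinct edges *conflict* if the label of one contains a literal whose negation is in the label of the other. A *terminal cut* is a cut $(S,S')$ with $s\in S$ and $s'\in S'$.

**Lemma 5.** *Let $d\ge0$.*

- *(a) If $\psi$ is satisfiable, then some terminal cut of $D_d$ is crossed by no two conflicting edges.*
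- *(b) If $\psi$ is unsatisfiable, then every terminal cut of $D_d$ is crossed by $2^d$ pairwise conflicting edges.*

*Proof.* (a) Fix a satisfying assignment. We construct by induction a terminal cut whose crossing edges have only true literals in their labels. For $D_0$ this is immediate. To extend the cut from $D_d$ to $D_{d+1}$, consider each edge $uv$ of $D_d$. If $u$ and $v$ are on the same side, put all the paths replacing $uv$ on that side. Otherwise, cut each of these paths in exactly one edge, choosing an edge whose new literal is true.

(b) The case $d=0$ is immediate. A terminal cut of $D_{d+1}$ restricts to a terminal cut of $D_d$, which by induction is crossed by $2^d$ pairwise conflicting edges.

For each of these edges, pick one crossing edge on each of the $m$ paths replacing it. This selects a literal from every clause. Two of the selected literals are complementary, since otherwise making them all true would satisfy $\psi$. Keep the two corresponding edges, which conflict. Edges kept for different edges of $D_d$ also conflict, because labels only grow. We obtain $2^{d+1}$ pairwise conflicting crossing edges. ∎

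### Proof of Theorem 2

**Construction.** By increasing $k$, assume $k=2^d$. Put $D=D_d$, $N=|E(D)|^k$ and $h=kN$.

Take a set $Z$ of $3h$ anchors. For each ordered pair $(y,z)$ of distinct anchors, take a copy $D^{yz}$ of $D$ in which $s$ is identified with $y$ and $s'$ with $z$. The copies are otherwise disjoint. Let $P$ be the set of all their vertices, and write $e^{yz}$ for the copy of an edge $e$ in $D^{yz}$.

The tests are all sets
$$
\{e_1^{y_1z_1},\dots,e_k^{y_kz_k}\}
$$
in which $e_1,\dots,e_k$ are pairwise conflicting edges of $D$ and $y_1,z_1,\dots,y_k,z_k$ are $2k$ distinct anchors. Each test is a matching, since its pairs lie in vertex-disjoint copies of $D$. There are at most $N(3h)^{2k}$ tests. So for fixed $k$, the graph $G=G(P,\mathcal M)$ can be built in polynomial time.

**Suppose $\psi$ is unsatisfiable.** Consider a bipartition $(A,B)$ of $P$ with at least $h$ anchors on each side. Form $h$ disjoint pairs of anchors $(y,z)$ with $y\in A$ and $z\in B$. On each of the corresponding copies $D^{yz}$, the bipartition induces a terminal cut of $D$. By Lemma 5(b), this cut is crossed by some $k$-tuple of pairwise conflicting edges.

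There are at most $N$ such tuples and $h=kN$ copies. So some $k$ copies $D^{y_1z_1},\dots,D^{y_kz_k}$ yield the same tuple $(e_1,\dots,e_k)$. All $k$ pairs of the test $\{e_1^{y_1z_1},\dots,e_k^{y_kz_k}\}$ are split. By Lemma 3, the sim-width of $G$ is at least $k$.

**Suppose $\psi$ is satisfiable.** Let $(S,S')$ be the cut from Lemma 5(a). Partition $P$ into one block per anchor: in each $D^{yz}$, put the copy of $S$ in the block of $y$ and the copy of $S'$ in the block of $z$. This is consistent, because every anchor is always put in its own block. Order $P$ block by block.

In any test, at most one of $e_1,\dots,e_k$ crosses $(S,S')$. Every other pair $e_i^{y_iz_i}$ lies inside the block of $y_i$ or inside the block of $z_i$. These blocks are different for different $i$, so no two of these other pairs cover a common point. The load is therefore at most 2. By Lemma 4, the linear mim-width of $G$ is at most 2. ∎

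**Corollary 6.** *The following hold for each of the six parameters.*

1. *For every fixed $w\ge2$, deciding whether the width is at most $w$ is NP-complete.*
2. *Unless P = NP, there are no functions $f,g$ and algorithm that, given $G$ and $w$, distinguishes width at most $w$ from width greater than $f(w)$ in time $O_w(|V(G)|^{g(w)})$.*

*Proof.* For the first statement, apply Theorem 2 with $k=w+1$. Membership in NP was shown in Section 4. For the second, run the algorithm with $w=2$ and apply Theorem 2 with any $k>\max\{2,f(2)\}$. ∎

Our results say nothing about width 1. In particular, they do not replace the width-1 theorems of [4].
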